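\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Con}[Theorem]{Conjecture}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}

\title{Topological approaches for the $d$-improper chromatic number of $G\boxtimes K_{d+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_d(k)$ be the largest chromatic number of a graph $G$ for which $G\boxtimes K_{d+1}$ has a $d$-improper colouring with $k$ colours. Guo, Kang and Zwaneveld conjectured that $f_d(k)=k$. Norin and Steiner disproved this and showed that $f_d(k)\le 2k$, and Lecomte showed that the factor $2$ is optimal for every $d\ge2$.

We determine $f_2$ completely: $f_2(k)=2k-4$ for all $k\ge5$. For every $d\ge2$ we prove that $f_d(4)=5$ and that $2k-4\le f_d(k)\le 2k-1$. In particular the factor $2$ is never attained, which answers a question of Lecomte. Along the way we lower the part size in the acyclic transversal theorem of Szab\'o and Tardos from $\Delta$ to $6\Delta/7$.
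\end{abstract}

\section{Introduction}

A colouring is \textsl{$d$-improper} if no vertex has more than $d$ neighbours of its own colour. We write $\chi^d(G)$ for the least number of colours in such a colouring of $G$. The strong product $G\boxtimes K_{d+1}$ replaces each vertex of $G$ by a clique of order $d+1$, and each edge by a complete join. Proper colourings of $G$ lift to the product, so $\chi^d(G\boxtimes K_{d+1})\le\chi(G)$.

While studying equality in Bilu's version of the Hoffman bound, Guo, Kang and Zwaneveld~\cite{GKZ} conjectured that these two parameters always agree. They proved this when $d\le1$, when $G$ is perfect or Hoffman colourable, and when $\chi(G)\le4$. The whole relation between the two parameters is captured by
\[f_d(k)=\max\{\chi(G):\chi^d(G\boxtimes K_{d+1})\le k\}.\]
By passing to an induced subgraph, their theorem for $\chi(G)\le4$ gives $f_d(k)=k$ for $k\le3$. Norin and Steiner~\cite{NS} disproved the conjecture for every $d\ge2$, using a list colouring example of Bohman and Holzman~\cite{BH}. The best bounds known to us are the following; the upper bound rests on Haxell's theorem on independent transversals~\cite{Hax}.

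\begin{Theorem}[Norin and Steiner~\cite{NS}; Lecomte~\cite{Lec}]\label{known}
For every $d\ge2$ there is an integer $b_d\le 2d^3+2d^2+d+3$ such that
\[2k-2b_d+2\le f_d(k)\le 2k\qquad\text{for all }k\ge2b_d.\]
The upper bound holds for all $k$. If $d\equiv2\pmod3$, then $f_d(4)\ge5$ and one may take $b_d=4$.
\end{Theorem}

\noindent
Thus the gap was $6$ for $d\equiv2\pmod 3$, and cubic in $d$ otherwise. Lecomte~\cite[Question~4.1]{Lec} asked whether $f_d(k)=2k$ can ever occur. Our main theorem improves both bounds, and closes the gap at the first value of $d$ and at the first value of $k$ for which the conjecture fails.

\begin{Theorem}\label{main}
Let $d\ge2$ be an integer. Then the following hold:
\begin{enumerate}[(a)]
\item $f_d(k)\le 2k-1$ for every $k\ge1$;
\item $f_d(k)\ge 2k-4$ for every $k\ge5$;
\item $f_d(4)=5$; and
\item $f_2(k)=2k-4$ for every $k\ge5$.
\end{enumerate}
\end{Theorem}

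\noindent
Our examples also realize all intermediate chromatic numbers. Hence:
\begin{itemize}
\item for each $d\ge2$, the values of $\chi(G)/\chi^d(G\boxtimes K_{d+1})$ are exactly the rationals in $[1,2)$ (that these all occur is due to Lecomte); and
\item there is a graph with $\chi^2(G\boxtimes K_3)=k$ and $\chi(G)=n$ if and only if $k\le n\le f_2(k)$, where $f_2$ takes the values $1,2,3,5,6,8,10,12,\dots$
\end{itemize}
For $d\ge3$ and $k\ge5$ we have not been able to remove the remaining gap of $3$. We expect the lower bound to be the truth.

\begin{Con}
For all $d\ge3$ and $k\ge5$, we have $f_d(k)=2k-4$.
\end{Con}

Part (a) comes from a new connectivity bound for the complex of induced forests. Szab\'o and Tardos~\cite{ST} proved that a graph of maximum degree $\Delta$, partitioned into parts of size at least $\Delta$, has a transversal inducing a forest. Our bound improves the constant.

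\begin{Theorem}\label{acyclic}
If the vertices of a graph of maximum degree $\Delta\ge1$ are partitioned into parts of size at least $6\Delta/7$, then some transversal induces a forest.
\end{Theorem}

The paper is organized as follows. Section~\ref{prelim} collects the tools. Section~\ref{upper} treats induced forests and proves Theorem~\ref{acyclic} and part (a) of Theorem~\ref{main}. Section~\ref{lower} derives part (b) from the embeddability of certain complexes in $\mathbb R^3$. Parts (c) and (d) are proved in Section~\ref{exact}.

\subsection{Definitions}

Graphs are finite and simple, and $N(v)$ and $N[v]$ denote the open and closed neighbourhoods of $v$. For a function $x$ and a set $S$, we write $x(S)$ for the sum of $x$ over $S$. Throughout, $D=d+1$ and $[k]=\{1,\dots,k\}$.

A \textsl{weighting} of $G$ with $k$ colours gives each vertex $v$ nonnegative integers $m_v(1),\dots,m_v(k)$ with sum $D$, such that
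\begin{equation}\label{weighting}
\sum_{u\in N[v]}m_u(a)\le D\qquad\text{whenever }m_v(a)>0.
\end{equation}
The \textsl{list} of $v$ is $L(v)=\{a:m_v(a)>0\}$. An \textsl{$L$-colouring} is a proper colouring in which each vertex uses a colour from its list. We let $G_a$ be the subgraph induced by the vertices with $a\in L(v)$, and we put $x_v(a)=m_v(a)/D$.

For a simplicial complex $K$, let $\eta(K)$ be the least $j\ge0$ with $\tilde H_{j-1}(K;\mathbb Q)\ne0$, or $\infty$ if there is none. So $\eta(\{\emptyset\})=0$, and a nonempty simplex has $\eta=\infty$. We write $\cI(H)$ for the complex of independent sets of a graph $H$, and $\cF(H)$ for the complex of vertex sets that induce forests.

\section{Preliminary observations}\label{prelim}

Counting how often each colour appears in each clique $\{v\}\times V(K_D)$ shows that $\chi^d(G\boxtimes K_D)\le k$ if and only if $G$ has a weighting with $k$ colours. This reformulation appears in~\cite{GKZ,Lec}. We need two topological theorems.

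\begin{Theorem}[Aharoni and Haxell~\cite{AH}; Meshulam~\cite{Me1,Me2}]\label{hall}
Let $K$ be a complex whose vertices are partitioned into sets $V_1,\dots,V_n$. If $\eta\bigl(K[\bigcup_{i\in S}V_i]\bigr)\ge|S|$ for every $S\subseteq[n]$, then some face of $K$ meets every $V_i$.
\end{Theorem}

\begin{Theorem}[Sarkaria; see {\cite[Theorem~5.8.2]{Mat}}]\label{sarkaria}
Let $K$ be a complex with $n$ vertices whose minimal non-faces can be covered by $r$ intersecting families. Then $K$ does not embed in $\mathbb R^{n-r-2}$.
\end{Theorem}

By the K\"unneth formula, $\eta$ is additive under joins. By the Mayer--Vietoris sequence, every vertex $v$ of $K$ satisfies
\begin{equation}\label{vertex}
\eta(K)\ge\min\{\eta(K-v),\ \eta(\operatorname{lk}_K v)+1\}.
\end{equation}
The next lemma is a version of Meshulam's edge deletion argument~\cite{Me2}.

\begin{Lemma}\label{relative}
Let $K\subseteq K'$ be complexes. Suppose that $K'\setminus K$ is the disjoint union of the sets $\{W\cup\tau:\tau\in K_W\}$ for $W\in\mathcal W$, where $K_W$ is a complex on vertices outside $W$. Suppose also that deleting a vertex of $W$ from such a face $W\cup\tau$ always gives a face of $K$. Then
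\[\eta(K)\ge\min\Bigl\{\eta(K'),\ \min_{W\in\mathcal W}\bigl(\eta(K_W)+|W|-1\bigr)\Bigr\}.\]
\end{Lemma}
\begin{proof}
The relative chain complex splits over $\mathcal W$, which gives $H_j(K',K)\cong\bigoplus_W\tilde H_{j-|W|}(K_W)$. Now use the exact sequence $H_j(K',K)\to\tilde H_{j-1}(K)\to\tilde H_{j-1}(K')$.
\end{proof}

\begin{Lemma}\label{indep}
Let $y:V(H)\to\mathbb R_{\ge0}$. Suppose that every subgraph $H'$ of $H$ with an edge has an edge $uv$ with $y(N_{H'}(u)\cup N_{H'}(v))\le1$. Then $\eta(\cI(H))\ge y(V(H))$.
\end{Lemma}
\begin{proof}
This is clear if $H$ has no edges. Otherwise take such an edge $uv$ of $H$. Apply Lemma~\ref{relative} and induction, with $K'=\cI(H-uv)$, the single set $W=\{u,v\}$, and $K_W=\cI(H-N(u)-N(v))$.
\end{proof}

\section{Induced forests and the upper bound}\label{upper}

Doubling every colour and applying Haxell's theorem leaves essentially no room to save a colour. We find room by treating the two copies of a colour together.

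\begin{Theorem}\label{forest}
Let $x:V(H)\to\mathbb R_{\ge0}$ satisfy $x(N(v))\le1$ for all $v$. Then $\eta(\cF(H))\ge\frac76\,x(V(H))$.
\end{Theorem}
\begin{proof}
We prove a rooted version. For a set $R$ that induces a forest, let
\[\cF(H,R)=\{\sigma\subseteq V(H)\setminus R:H[\sigma\cup R]\text{ is a forest}\}.\]
Put $\varphi(0)=\frac76$, $\varphi(1)=\frac12$ and $\varphi(i)=0$ for $i\ge2$, and let
\[\Phi(H,R)=\sum_{v\notin R}\varphi(|N(v)\cap R|)\,x(v).\]
We show that $\eta(\cF(H,R))\ge\Phi(H,R)$, by induction on $|V(H)\setminus R|+|E(H)|$. The theorem is the case $R=\emptyset$.

Suppose that $W$ is disjoint from $R$ and that each vertex of $W$ has at least two neighbours in $R\cup W$. Then the terms for $v\in W$ vanish in the sum $\sum_{v\notin R}\varphi(|N(v)\cap(R\cup W)|)\,x(v)$, so this sum equals $\Phi(H,R\cup W)$. As $\varphi$ drops by at most $\frac23$ in each step, we obtain
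\begin{equation}\label{drop}
\Phi(H,R\cup W)\ge\Phi(H,R)-\tfrac23|W|.
\end{equation}

First suppose that some $v\notin R$ has at least two neighbours in $R$. Then $\Phi(H-v,R)=\Phi(H,R)$. If $\{v\}$ is not a face, then $\cF(H,R)=\cF(H-v,R)$ and we are done. Otherwise the link of $v$ is $\cF(H,R\cup\{v\})$, and we are done by \eqref{vertex} and \eqref{drop}.

So assume that every vertex outside $R$ has at most one neighbour in $R$. If $H-R$ has no edges, then either $R=V(H)$ or $\cF(H,R)$ is a nonempty simplex, and the claim holds.

Let $uv$ be an edge of $H-R$, and put $H'=H-uv$. A face $\sigma$ of $\cF(H',R)$ fails to lie in $\cF(H,R)$ exactly when the forest $H'[\sigma\cup R]$ contains a path from $u$ to $v$. This path is unique; let $W$ be the set of its vertices outside $R$. The faces with a given $W$ are the sets $W\cup\tau$ with $\tau\in\cF(H',R\cup W)$, and deleting a vertex of $W$ destroys the path. Thus Lemma~\ref{relative} applies. We have $\Phi(H',R)=\Phi(H,R)$ and $\Phi(H',R\cup W)=\Phi(H,R\cup W)$. By induction, it is therefore enough to choose $uv$ so that every resulting $W$ satisfies
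\begin{equation}\label{goal}
\Phi(H,R\cup W)\ge\Phi(H,R)-(|W|-1).
\end{equation}
Each $W$ lies on a cycle of $H[R\cup W]$, so \eqref{drop} holds for it.

If some edge $uv$ of $H-R$ is a face of $\cF(H,R)$, we choose it. Then every $W$ has at least three vertices, so $\frac23|W|\le|W|-1$ and \eqref{goal} follows.

Otherwise every edge of $H-R$ closes a cycle with $R$, so both its ends have exactly one neighbour in $R$. Choose any edge $uv$ of $H-R$. The only possible $W$ is $\{u,v\}$. Every neighbour of $u$ or $v$ outside $R$ has coefficient $\frac12$ in $\Phi(H,R)$. So $\Phi$ drops by at most $\frac12(x(N(u))+x(N(v)))\le1$, which is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{acyclic}]
Take $x\equiv1/\Delta$ in Theorem~\ref{forest} and apply Theorem~\ref{hall}.
\end{proof}

\begin{Remark}
The constant in Theorem~\ref{forest} cannot exceed $\frac43$. Indeed, take $K_{r,r,r}$ with $x\equiv\frac1{2r}$. Collapsing the three parts retracts its forest complex onto the boundary of a triangle, so $\eta\le2$, while the total weight is $\frac32$.
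\end{Remark}

The surplus of $\frac16$ is enough to pay for one colour that is not doubled.

\begin{Lemma}\label{single}
Suppose that $x(v)>\frac17$ and $x(N[v])\le1$ for every vertex $v$ of $H$. Then $\eta(\cI(H))\ge\sum_v\frac{7x(v)-1}6$.
\end{Lemma}
\begin{proof}
The hypotheses pass to subgraphs. By Lemma~\ref{indep}, it suffices to find an edge $uv$ for which $X=N(u)\cup N(v)$ satisfies $7x(X)-|X|\le6$. Let $u$ be a non-isolated vertex of largest weight, and let $v$ be a neighbour of $u$. Put $A=X\setminus N[v]$ and $B=X\setminus N[u]$. Then
\[x(X)\le1+\min\{x(A),x(B)\}\quad\text{and}\quad|X|\ge2+|A|+|B|.\]
If $A$ or $B$ is empty, we are done. If both have at least two elements, then $|X|\ge6$ and $x(X)\le2-x(u)-x(v)<\frac{12}7$, which suffices. Otherwise $|X|\ge4$ and one of $A,B$ is a singleton $\{z\}$. The vertices $u,v,z$ lie in a common closed neighbourhood and $x(z)\le x(u)$, so $x(z)<\frac37$. Hence $x(X)<\frac{10}7$, which again suffices.
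\end{proof}

\begin{proof}[Proof of part (a) of Theorem~\ref{main}]
Take a weighting of $G$ with $k$ colours, and let $G_1'$ be induced by the vertices with $x_v(1)>\frac17$. Consider the join $\cI(G_1')*\cF(G_2)*\dots*\cF(G_k)$. Its vertices are pairs $(v,a)$, and we partition them according to $v$. By Theorem~\ref{forest} and Lemma~\ref{single}, the subcomplex belonging to a set $S\subseteq V(G)$ has
\[\eta\ \ge\ \sum_{v\in S}\left(\max\left\{0,\frac{7x_v(1)-1}6\right\}+\frac76\bigl(1-x_v(1)\bigr)\right)\ \ge\ |S|.\]
By Theorem~\ref{hall}, $V(G)$ splits into one independent set and $k-1$ sets that induce forests. Thus $\chi(G)\le2k-1$.
\end{proof}

\section{The lower bound}\label{lower}

An \textsl{obstruction} is a graph with a weighting that admits no $L$-colouring. Norin and Steiner~\cite{NS} turn an obstruction into a counterexample by adding a clique. Lecomte~\cite{Lec} spreads copies of one obstruction over a Kneser graph, so that every list in a copy lies in a prescribed set of colours. We gain by prescribing only the lists that are actually used. The paths of two-colour lists below are Lecomte's idea, and the merging operation is in the spirit of~\cite{BH,ST,HW}.

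A \textsl{frame} is a pair $(H,Z)$, where $H$ is a graph on a subset of $[k]$ with minimum degree at least $2$, and $Z$ is the vertex set of a triangle of $H$ whose three vertices have degree at least $3$.

\begin{Lemma}\label{obstruction}
For every frame $(H,Z)$ and every $d\ge2$, there is an obstruction in which every list is either $Z$ or an edge of $H$.
\end{Lemma}
\begin{proof}
Write $Z=\{a,b,c\}$. An \textsl{arc} is an oriented edge $(p,q)$ of $H$, and its \textsl{successors} are the arcs $(q,r)$ with $r\ne p$. Moving to a uniformly random successor is a doubly stochastic Markov chain, so reachability is an equivalence relation on arcs. If $q$ has degree at least $3$, then any two arcs into $q$ have a common successor, so all arcs incident with $q$ are equivalent. Hence all arcs incident with $Z$ are equivalent.

A \textsl{gadget} is a graph with a weighting that uses only the permitted lists, together with an independent set of \textsl{terminals}, such that:
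\begin{itemize}
\item each terminal $v$ has a \textsl{type}, which is an arc $(p,q)$, and a \textsl{size} $s$, where $m_v(p)=D-s$, $m_v(q)=s$, and no neighbour of $v$ has $q$ in its list; and
\item every $L$-colouring gives some terminal the second colour of its type.
\end{itemize}
We write $[s_1,\dots,s_r]$ for a gadget with terminals of these sizes whose types are incident with $Z$. A gadget without terminals is an obstruction. We use three operations.

\textsl{Start.} Let $s_1,s_2,s_3$ be positive with sum $D$, and take a vertex with these weights on $a,b,c$. Attach three pendant terminals of sizes $s_1,s_2,s_3$ and types $(a,a')$, $(b,b')$, $(c,c')$, where $a',b',c'\notin Z$. This is a gadget $[s_1,s_2,s_3]$.

\textsl{Move.} To a terminal of type $(p,q)$, attach a pendant vertex of the same size whose type is a successor $(q,r)$, and make it a terminal in place of the old one. The two lists share only $q$, with total weight $D$, and if the old terminal is coloured $q$ then the new one is coloured $r$. So we again have a gadget. By repeating this, we can give a terminal any type incident with $Z$.

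\textsl{Merge.} Take two disjoint gadgets, with a set $A$ of terminals in the first and a set $B$ in the second. Suppose that the largest size in either set plus the total size of the other set is at most $D$. Move $A$ to type $(b,a)$ and $B$ to type $(c,a)$, and join $A$ completely to $B$. Then \eqref{weighting} still holds. The colour $a$ cannot appear on both $A$ and $B$, so the terminals outside $A\cup B$ make the result a gadget.

Merge two copies of $[1,1,D-2]$, using sizes $1,D-2$ from one and $1,1$ from the other. This gives $[1,D-2]$, and a second merge of the same kind gives $[D-2]$. Given $[s]$ with $2\le s\le D-2$, start with $[D-s,1,s-1]$ and remove its first two terminals by merging with two copies of $[s]$. This gives $[s-1]$. We thus reach $[1]$, and merging two copies of $[1]$ gives an obstruction.
\end{proof}

A complex \textsl{contains} the frame $(H,Z)$ if $Z$ and all edges of $H$ are faces.

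\begin{Lemma}\label{embed}
A complex that contains no frame embeds in $\mathbb R^3$.
\end{Lemma}
\begin{proof}
We find a linear embedding, by induction on the number of vertices. There is no face with four vertices, since $K_4$ gives a frame. If there is no face with three vertices, the complex is a graph and we are done. Otherwise, as the $1$-skeleton gives no frame, some vertex $v$ has degree at most $1$, or has degree $2$ and lies in a face $\{v,p,q\}$. Embed the complex without $v$. We place $v$ outside the affine hulls of all its faces, which is possible in any open set.

If $v$ is isolated, any such position works. If $v$ has one neighbour, place $v$ very close to it. In the last case, place $v$ very close to the midpoint of $pq$. The new triangle then misses the faces that are disjoint from $pq$. It meets a face containing $pq$ only in $pq$, by the choice of $v$. A face containing $p$ but not $q$ spans a closed cone at $p$ that avoids the direction of $q$, so it meets a sufficiently thin triangle only in $p$. The same holds with $p$ and $q$ exchanged.
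\end{proof}

\begin{proof}[Proof of part (b) of Theorem~\ref{main}]
Take disjoint obstructions from Lemma~\ref{obstruction}, one for each frame on $[k]$, and vertices $v_1,\dots,v_k$ with $m_{v_i}(i)=D$. Form $G$ by adding an edge between any two vertices with disjoint lists. This preserves \eqref{weighting}, so $\chi^d(G\boxtimes K_D)\le k$.

Suppose that $G$ has a proper colouring with $2k-5$ colours. The $v_i$ form a clique, so we may assume that $v_i$ has colour $i$. A vertex with a colour $i\in[k]$ is not adjacent to $v_i$, so it has $i$ in its list. Call a set \textsl{spoiled} if it is the list of a vertex with one of the other $k-5$ colours. Spoiled sets have at least two elements, and those arising from one colour form an intersecting family.

Let $K$ be the complex of subsets of $[k]$ that contain no spoiled set. Its minimal non-faces are spoiled, so by Theorem~\ref{sarkaria} it does not embed in $\mathbb R^3$. By Lemma~\ref{embed} it contains a frame. No list of the corresponding obstruction is spoiled, so that obstruction is $L$-coloured. This is a contradiction.
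\end{proof}

\begin{Remark}
For $k=4$, the same graph has no proper $4$-colouring, since $K_4$ gives a frame. Hence $f_d(4)\ge5$ for all $d\ge2$. For any $k$, the clique on the $v_i$ forces $\chi^d(G\boxtimes K_D)=k$. Deleting the other vertices one by one preserves this and produces every chromatic number between $k$ and $\chi(G)$.
\end{Remark}

\section{Exact values}\label{exact}

In both remaining upper bounds, a single new colour $*$ serves a family of large lists.

\subsection{Four colours}

\begin{proof}[Proof of part (c) of Theorem~\ref{main}]
Given a weighting of $G$ with four colours, we show that $\chi(G)\le5$. Call $a$ \textsl{heavy} at $v$ if $x_v(a)\ge\frac12$. A \textsl{clash} is an edge $uv$ together with a colour $a$ that is heavy at both ends. In that case $x_u(a)=x_v(a)=\frac12$, and $uv$ is a component of $G_a$. So the clashes form a multigraph, on the vertices with a heavy colour, whose components are paths and cycles. Call such a path \textsl{closed} if every heavy colour at either end belongs to a clash.

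Orient each component consistently and give every vertex the colour of its outgoing clash. Orient a path that is not closed so that its last vertex has a heavy colour in no clash, and use that colour there. This properly colours every vertex that has a heavy colour, except for one end of each closed path, and we may choose which end. Every uncoloured vertex has a list of size at least $3$ and all weights $x_v(a)$ at most $\frac12$.

We choose the ends as follows. If $|L(z)|=3$, let $\bar z$ be the colour missing from $L(z)$. Let $X$ be the set of such $z$ for which every neighbour $y$ with $L(y)\cap L(z)\ne\emptyset$ has $x_y(\bar z)=\frac12$. Pick an edge in each nontrivial component of $G[X]$; both its ends have a heavy colour. These edges form a matching, and so do the pairs of ends of closed paths. The union of the two matchings is bipartite, and we leave uncoloured the ends in its first class. Then every nontrivial component of $G[X]$ has a coloured vertex.

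Each uncoloured vertex $z$ may now use $L(z)\cup\{*\}$. Call a neighbour of $z$ \textsl{relevant} if it is uncoloured or has a colour from $L(z)$. By \eqref{weighting},
\[\sum_{y\in N(z)}x_y(L(z))\le|L(z)|-1.\]
If $|L(z)|=4$, then $z$ has at most three neighbours. If $|L(z)|=3$, then each relevant neighbour contributes at least $\frac12$, so there are at most four. If there are exactly four, call $z$ \textsl{tight}. Then every neighbour whose list meets $L(z)$ is relevant, and $z\in X$.

A component of uncoloured vertices that contains a non-tight vertex can be coloured greedily, in order of decreasing distance from that vertex. So suppose that all vertices of some component $U$ are tight. A vertex $z\in U$ has at most one neighbour of each colour in $L(z)$, so it has an uncoloured neighbour. Moreover, any neighbour $y\in X$ of $z$ is relevant and has $\bar z$ as its only heavy colour, so $y$ is uncoloured. Thus $U$ is a nontrivial component of $G[X]$ with no coloured vertex, a contradiction.
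\end{proof}

\subsection{The case $d=2$}

Fix a weighting of $G$ with $D=3$ and $k\ge5$ colours. Every $G_a$ has maximum degree at most $2$, and a vertex with $m_v(a)\ge2$ lies in a component of $G_a$ with at most two vertices.

Call the colours $1,\dots,5$ \textsl{basic}. Give each other colour $e$ a twin $e'$, which may be used wherever $e$ may. Let $C$ be the set of vertices whose list consists of three basic colours, and let $R=V(G)\setminus C$. Vertices of $C$ may also use $*$. This makes $2k-4$ colours in all. We will colour $R$ first, under extra constraints that allow us to extend to $C$.

For a basic colour $t$, a \textsl{$t$-piece} is a component of $G_t[C]$; it is a path or a cycle. Two triples of basic colours always meet, so every edge of $G[C]$ lies in a piece. Two pieces are \textsl{linked} if they share an edge, and the \textsl{clusters} are the connected components of this relation on the pieces that have an edge. A bipartite piece has two \textsl{sides}, one of which is empty if the piece is a single vertex.

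An \textsl{exit} of a $t$-piece $P$ is an edge $zw$ of $G_t$ with $z\in P$ and $w\in R$. Only paths have exits, and they have at most two. We call $P$ a \textsl{loop} with \textsl{base} $(w,t)$ if it is a path of even order with two exits to the same vertex $w$, and $L(w)$ contains a second basic colour. That second colour is unique, as $w\notin C$.

\begin{Lemma}\label{types}
\begin{enumerate}[(i)]
\item A piece that is an odd cycle is linked to another piece. If it is linked to only one, then they share at least three edges.
\item If a loop with base $(w,t)$ is linked to no other piece, then the second basic colour of $w$ lies in the list of an end of the loop.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Let $Q$ be an $s$-piece that is a cycle of odd length $n$. For each of the four basic colours $c\ne s$, let $n_c$ count the vertices of $Q$ with $c$ in their list. These four numbers sum to $2n$, and at least $2n_c-n$ edges of $Q$ lie in $c$-pieces. If three of the colours give no such edge, then each of them has $n_c\le(n-1)/2$. The fourth then has $n_c\ge(n+3)/2$ and gives at least three edges.

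(ii) Consecutive lists on the loop meet only in $t$, so they alternate between two triples whose union is $[5]$. As the order is even, the two ends carry different triples.
\end{proof}

An \textsl{option} is a pair $(w,a)$ with $w\in R$, where $a$ is a colour of $L(w)$ or the twin of one. We make one exception: $(w,a)$ is not an option if $a$ is the only basic colour in $L(w)$ and $m_w(a)=1$. Options make \textsl{demands} through exits, as follows.
\begin{enumerate}[(D1)]
\item If $zw$ is an exit of a $t$-piece that is not a loop, and $(w,t)$ is an option, then $(w,t)$ demands the side of that piece not containing $z$.
\item If $(w,t)$ is the base of a loop linked to no other piece, fix an end $z$ of the loop whose list contains the second basic colour $p$ of $w$. Then $zw$ is an exit of a $p$-piece, and $(w,t)$ demands the side of that piece containing $z$.
\end{enumerate}
Let $\Gamma$ be the graph on the options with the following edges:
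\begin{itemize}
\item $(u,a)(w,a)$ whenever $uw\in E(G)$;
\item an edge between options of different vertices that demand opposite sides of a piece; and
\item for each cluster with at least two loops, one edge between the bases of two of them.
\end{itemize}

\begin{Lemma}\label{options}
Some independent set of $\Gamma$ contains exactly one option of each vertex of $R$.
\end{Lemma}
\begin{proof}
At most two demands are made through an exit $zw$. They come from options of $w$ and are for opposite sides. Since a piece has at most two exits, each demand creates at most one edge at the option that makes it. If $(w,t)$ is not a base, it makes at most one demand for each neighbour of $w$ in $G_t[C]$, so it has degree at most $2$. A base has no edge of the first kind, and at most one other edge. Hence $\Gamma$ has maximum degree at most $2$.

Give $(w,a)$ the value $\frac14$, $\frac34$ or $1$ according as $m_w(a)$ is $1$, $2$ or $3$, and give twins equal values. A component of $G_a$ with at most two vertices contains no piece with two exits, so its options have only edges of the first kind. Thus an option of value $1$ is isolated, and an option of value $\frac34$ is isolated or forms a component with one option of value $\frac14$. It follows that $N(\alpha)\cup N(\beta)$ has value at most $1$ for every edge $\alpha\beta$ of $\Gamma$.

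The options of each $w\in R$ have total value at least $1$. This is clear if the weights of $w$ are $3$ or $2,1$. If they are $1,1,1$, then some colour of $w$ is not basic, and $w$ has at least four options. Now apply Lemma~\ref{indep} and Theorem~\ref{hall}.
\end{proof}

\begin{proof}[Proof of part (d) of Theorem~\ref{main}]
By part (b), it remains to colour $G$ with our $2k-4$ colours. Choose options as in Lemma~\ref{options}; they colour $R$ properly. We will give basic colours to vertices of $C$ until the uncoloured vertices are independent, and then use $*$ on these.

At any stage, a \textsl{fragment} of a $t$-piece is a component of its uncoloured part. A vertex of the fragment is \textsl{blocked} if it has a neighbour coloured $t$. Only the ends of a path can be blocked, since $G_t$ has maximum degree at most $2$. A fragment is \textsl{good} if it is bipartite and has a side, possibly empty, with no blocked vertex. To \textsl{settle} it is to colour that side with $t$; what remains of it is isolated vertices, which are good. The key observation is the following.
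\begin{quote}
$(\dagger)$ If a vertex of a fragment of a $t$-piece receives a colour other than $t$, then the rest of the fragment consists of good fragments.
\end{quote}
Indeed, what remains are paths with at most one blocked vertex each. Call a piece \textsl{safe} if all its fragments are good. We maintain the property that every piece is safe or entirely uncoloured.

\medskip\noindent\textsl{Step 1.} For each $t$-piece with a side demanded by a chosen option, colour that side with $t$. A vertex lying in several such sides takes any one of the colours.

We check that this is proper. No option demands both sides of a piece, so by the definition of $\Gamma$ at most one side of each piece is demanded by chosen options. Suppose that a vertex $z$ of a $t$-piece $P$ has a neighbour $w\in R$ coloured $t$. If $P$ is not a loop, then the demanded side avoids $z$, by (D1). If $P$ is a loop, then only the other basic option of $w$ can demand a side of $P$, and that option is not chosen.

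The pieces treated in this step are now safe, and so, by $(\dagger)$, is every other piece that has a coloured vertex. A piece that is not safe is therefore an odd cycle or a loop whose base is chosen. In the latter case it is linked to another piece, since otherwise (D2) has coloured one of its ends with a different colour.

\medskip\noindent\textsl{Step 2.} Settle good fragments that have an edge, for as long as there are any.

Afterwards, every edge of a safe piece has a coloured end, so every piece linked to a safe piece is safe. If all clusters are safe, then the uncoloured vertices are independent and we are done. Otherwise some cluster has no safe piece. It contains at most one loop, by the third kind of edge in $\Gamma$. A loop in it is linked to another piece, so the cluster contains an odd cycle $Q$, say an $s$-piece.

\medskip\noindent\textsl{Step 3.} Suppose first that $Q$ shares an edge $zz'$ with another odd cycle $Q'$, say a $t$-piece. Colour $z$ with $s$ and $z'$ with $t$. Each of $Q$ and $Q'$ becomes a path with one blocked vertex, so both are safe.

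Otherwise $Q$ is linked only to a loop $P=z_1\dots z_n$, say a $t$-piece. By Lemma~\ref{types}(i), they share edges $z_iz_{i+1}$ and $z_jz_{j+1}$ with $j\ge i+2$. Colour with $t$ all $z_h$ with $h$ even and $h\le i+1$. These are internal vertices of $P$, so none is blocked. One of them lies on $Q$, so $Q$ is safe by $(\dagger)$. The only fragment of $P$ that still has an edge contains $z_jz_{j+1}$. Settle the fragment of $Q$ containing this edge. Then $z_j$ or $z_{j+1}$ receives the colour $s$, so $P$ is safe by $(\dagger)$.

In both cases, any other piece that loses a vertex is safe by $(\dagger)$, and we return to Step~2. Each round colours a vertex, so the process ends with all clusters safe.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} R.~Aharoni and P.~Haxell. Hall's theorem for hypergraphs. \textit{J. Graph Theory}, 35:83--88, 2000.
\bibitem{BH} T.~Bohman and R.~Holzman. On a list coloring conjecture of Reed. \textit{J. Graph Theory}, 41:106--109, 2002.
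\bibitem{GKZ} K.~Guo, R.~J. Kang and G.~Zwaneveld. Spectral approaches for $d$-improper chromatic number. arXiv:2411.06941, 2024.
\bibitem{Hax} P.~Haxell. A note on vertex list colouring. \textit{Combin. Probab. Comput.}, 10:345--347, 2001.
\bibitem{HW} P.~Haxell and R.~Wdowinski. Constructing graphs with no independent transversals. \textit{Electron. J. Combin.}, 31(2):P2.39, 2024.
\bibitem{Lec} G.~Lecomte. Optimal defective chromatic separation for clique blowups. arXiv:2609.17557, 2026.
\bibitem{Mat} J.~Matou\v{s}ek. \textit{Using the Borsuk--Ulam Theorem}. Springer, 2003.
\bibitem{Me1} R.~Meshulam. The clique complex and hypergraph matching. \textit{Combinatorica}, 21:89--94, 2001.
\bibitem{Me2} R.~Meshulam. Domination numbers and homology. \textit{J. Combin. Theory Ser. A}, 102:321--330, 2003.
\bibitem{NS} S.~Norin and R.~Steiner. Defective coloring of blowups. \textit{Electron. J. Combin.}, 33(1):P1.17, 2026.
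\bibitem{ST} T.~Szab\'o and G.~Tardos. Extremal problems for transversals in graphs with bounded degree. \textit{Combinatorica}, 26:333--351, 2006.
\end{thebibliography}

\end{document}
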